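\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{\def\rep@title{#2 \ref{##1}}\begin{rep@theorem}}{\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newreptheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\G{\Gamma}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Mc}{Mc}
\DeclareMathOperator{\Fix}{Fix}
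\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\title{Duality for centralisers of automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the centraliser of any subgroup of the level three congruence subgroup of $\out(F_n)$ is a virtual duality group. The same holds for Dehn twists, and in $\aut(F_n)$. To prove this we extend the exact sequence of Rodenhausen and Wade to a subnormal series built from free groups and McCool groups, and we show that every McCool group of a free group is a virtual duality group. For each $n\ge3$ we give an involution in $\out(F_n)$ whose centraliser is not a virtual duality group.
\end{abstract}

\maketitle

\section{Introduction}

Which properties of a group are inherited by the centraliser $C(H)$ of a subgroup $H$? For $\out(F_n)$, attention has centred on type VF, the existence of a finite index subgroup with a finite classifying space. Rodenhausen and Wade \cite{RW} proved this for centralisers of Dehn twists. Their result was extended to unipotent polynomially growing automorphisms by Rodenhausen \cite{R}, to linearly growing automorphisms by Andrew and Martino \cite{AM}, and recently to all elements by Andrew, Guerch, Horbez and Wade \cite{AGHW}. The group $\out(F_n)$ itself has a further property: Bestvina and Feighn \cite{BF} showed that it is a \emph{virtual duality group}. In this paper we ask whether centralisers inherit this too.

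The classical analogues suggest that they should. Centralisers in $\mathrm{GL}_n(\Z)$ are arithmetic, so are virtual duality groups \cite{BS}. The centraliser of a multitwist on a surface is virtually an extension of a product of mapping class groups by a free abelian group, so is a virtual duality group by Harer's theorem \cite{Ha}. For an efficient Dehn twist $\widehat D\in\out(F_n)$ on a graph of groups with $m$ edges, the main theorem of \cite{RW} places a finite index subgroup of the centraliser in an exact sequence
\begin{equation}\label{e:RW}
1\to\Z^m\to C^0(\widehat D)\to\prod_w\Mc(G_w,\C_w)\to1.
\end{equation}
Here $G_w$ is a vertex group, and the \emph{McCool group} $\Mc(G_w,\C_w)$ consists of the outer automorphisms of $G_w$ fixing each member of a finite set $\C_w$ of conjugacy classes. To follow the surface argument one needs duality for McCool groups, and a replacement for \eqref{e:RW} beyond Dehn twists. We supply both.

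Call $H\le\out(F_n)$ \emph{pure} if it fixes every conjugacy class of free factors with finite $H$-orbit, and no element of $H$ has eigenvalue $-1$ on $H_1(F_n;\mathbb Q)$. The cyclic group generated by a Dehn twist is pure. So is every subgroup of the finite index subgroup $\IA(F_n)$, by which we mean the kernel of the action of $\out(F_n)$ on $H_1(F_n;\Z/3\Z)$.

\begin{reptheorem}{t:main}
Let $H$ be a pure subgroup of $\out(F_n)$. Then $C(H)$ has a finite index subgroup $C_0$ with a series
$$1=C_l\lhd\cdots\lhd C_1\lhd C_0$$
in which each factor is a finitely generated free group or a torsion-free finite index subgroup of a McCool group. The group $C_0$ is a duality group and has a finite classifying space.
\end{reptheorem}

The group $H$ need not be cyclic, or even finitely generated. In particular:

\begin{repcorollary}{c:IA}
Every centraliser in $\IA(F_n)$ is a duality group. The centraliser in $\aut(F_n)$ of a subgroup with pure image in $\out(F_n)$ is a virtual duality group of type VF.
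\end{repcorollary}

The duality comes from the following theorem, proved in Section~\ref{s:mccool}.

\begin{reptheorem}{t:mccool}
Every McCool group of a finitely generated free group is a virtual duality group.
\end{reptheorem}

The case where the conjugacy classes come from a basis is due to Brady, McCammond, Meier and Miller \cite{BMMM}. The essential case is the group acting trivially on a free factor system, which is the subject of Question~3.3 of \cite{WB}. There we also obtain the dimension, and deduce that the centraliser of a Nielsen automorphism in $\out(F_n)$ is a virtual duality group of dimension $2n-3$.

One would like to remove the hypothesis on $H$, as can be done for type VF when $H$ is cyclic. This is impossible:

\begin{reptheorem}{t:inv}
For every $n\ge3$ there is an involution in $\out(F_n)$ whose centraliser is not a virtual duality group.
\end{reptheorem}

For $n=3$ this also follows from work of Lyman (see \cite{Ly}). For $n\ge6$ there are examples of infinite order. We do not determine which of the remaining subgroups have centralisers satisfying virtual duality.

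Our proof of Theorem~\ref{t:mccool} adapts the Morse theory of \cite{BF}, in the form given by Bux, Smillie and Vogtmann \cite{BSV}. Relative Outer space is not locally finite, and the additional step is to cut it into locally finite strata that all contribute cohomology in the same degree. The series is built in Section~\ref{s:cent} by induction on the rank. The main inputs there are the subgroup classification of Guirardel and Horbez \cite{GH} and a cocompactness theorem of Francaviglia, Martino and Syrigos \cite{FMS}. As in \cite{AM,AGHW}, we regard a centraliser as a group of automorphisms of an extension of $F_n$. As in \cite{AGHW}, the induction carries a family of subgroups which has to be made elliptic. Our trees are trees of cylinders in the sense of Guirardel and Levitt \cite{GLcyl}, which were applied to invariant free splittings in \cite{GHme}.

\section{Background}\label{s:background}

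Throughout, $F$ is a finitely generated free group. When $F$ is non-abelian we identify it with the group of inner automorphisms in $\aut(F)$. The group $\IA(F)$ is torsion-free.

\subsection{Duality groups}

We say that a graded abelian group is \emph{concentrated in degree $d$} if it is torsion-free in degree $d$ and zero in all other degrees. A group $\G$ is a \emph{duality group of dimension $d$} if it is of type FP and $H^*(\G;\Z\G)$ is concentrated in degree $d$. Its cohomological dimension is then $d$ \cite[VIII.10]{Br}.

Finitely generated free groups are duality groups. An extension of duality groups is a duality group, and the dimensions add. A torsion-free group is a duality group if and only if any given finite index subgroup is \cite[Section~3]{BE}. Hence a virtually torsion-free extension of virtual duality groups is a virtual duality group. Mapping class groups of compact surfaces are virtual duality groups (\cite{Ha}, and \cite[Section~6]{Iv} in the non-orientable case).

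\subsection{Free factor systems and Grushko trees}\label{s:trees}

Let $F$ be non-abelian. A \emph{free factor system} is a set $\A=\{[A_1],\ldots,[A_k]\}$ of conjugacy classes of nontrivial subgroups with
$$F=A_1*\cdots*A_k*F_r.$$
It is \emph{proper} if $\A\ne\{[F]\}$, and a proper system is \emph{sporadic} if $(k,r)$ is $(2,0)$ or $(1,1)$. We write $\Stab(\A)$ for the subgroup of $\out(F)$ fixing each $[A_i]$.

A \emph{free splitting} is a minimal simplicial $F$-tree with trivial edge stabilisers, in which vertices with trivial stabiliser have valence at least three. We use two standard facts. A free splitting is determined by its one-edge collapses, which are pairwise distinct. A one-edge free splitting is determined by the conjugacy classes of its vertex groups.

A \emph{Grushko tree} for a proper system $\A$ is a free splitting $S$ whose nontrivial vertex stabilisers are the conjugates of the $A_i$. Vertices with nontrivial stabiliser are \emph{special}, and the others are \emph{ordinary}. We identify the set $V$ of special vertices with the set of conjugates of the $A_i$, so that it does not depend on $S$.

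Suppose that $\A\neq\emptyset$. A \emph{piece} of $S$ is the closure $R$ of a component of $S\smallsetminus V$. Its special vertices are its leaves, and its stabiliser $F_R$ acts freely on it with finite quotient. Every piece has a leaf. It has at least two, since either it is finite or $F_R\neq1$.

\subsection{Pure subgroups}

An element of $\IA(F)$ fixes each of its periodic conjugacy classes of free factors \cite[Theorem~II.3.1]{HM}. It cannot have eigenvalue $-1$, as one sees by reducing a primitive eigenvector modulo $3$. So subgroups of $\IA(F)$ are pure. Unipotent polynomially growing elements, which include Dehn twists, are rotationless \cite{FH2}, and so also fix their periodic free factors \cite[Lemma~3.30]{FH}. Hence any group of such elements is pure.

\begin{lemma}\label{l:pure}
Let $H\le\out(F)$ be pure.
\begin{enumerate}
\item If $H$ fixes the conjugacy class of a free factor $A$, then its image in $\out(A)$ is pure.
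\item If a finite index subgroup of $H$ fixes a Grushko tree $S$, then $H$ fixes $S$ and acts trivially on $S/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $A$ is malnormal and $H_1(A;\mathbb Q)$ embeds in $H_1(F;\mathbb Q)$. In (2), the conjugacy classes of the vertex groups of each one-edge collapse of $S$ have finite orbits, so are fixed. Thus $H$ fixes each one-edge collapse, and hence fixes $S$ and each edge of $S/F$. An element reversing a separating edge would exchange two of these conjugacy classes. An element reversing a non-separating edge would have eigenvalue $-1$.
\end{proof}

\subsection{McCool groups and fixed subgroups}\label{s:mc}

For a family $\mathcal H$ of subgroups of $F$, the McCool group $\Mc(F,\mathcal H)$ consists of the outer automorphisms that act on each member of $\mathcal H$ as a conjugation. It equals $\Mc(F,\C)$ for some finite set $\C$ of conjugacy classes of elements \cite[Corollary~1.6]{GLmc}. It acts properly and cocompactly on a contractible complex \cite[Section~6.1]{CV}, so its torsion-free finite index subgroups have finite classifying spaces.

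For $K\le\aut(F)$, let $\Fix(K)$ be the subgroup of $F$ fixed by $K$. Strictly monotone chains of such subgroups have bounded length \cite{MV,GLmc}. Each $\Fix(K)$ is therefore a finite intersection of fixed subgroups of single automorphisms, and is finitely generated by the theorems of Gersten and Howson.

We use the following case of a theorem of Guirardel and Levitt.

\begin{theorem}[\cite{GL}, Theorem 1.4 and Section 4.2]\label{t:GL}
Let $P_1,\ldots,P_q$ be a malnormal family of nontrivial, proper, finitely generated subgroups of a non-abelian $F$, relative to which $F$ is freely indecomposable. The subgroup of $\out(F)$ fixing each $[P_j]$ has a finite index subgroup $O$ with an exact sequence
$$1\to\mathcal T\to O\to\prod_i M_i\times\prod_j\Mc(P_j,\mathcal I_j)\to1.$$
Each $M_i$ has finite index in the mapping class group of a compact surface, and the maps to the McCool groups are given by restriction. If every $P_j$ is cyclic, then $\mathcal T$ is finitely generated and abelian.
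\end{theorem}

Here $\mathcal I_j$ is the family of incident edge groups if $P_j$ is a vertex group of the canonical JSJ tree. Otherwise the factor belonging to $P_j$ is trivial.

\begin{lemma}\label{l:image}
Let $\B=\{[B_j]\}$ be a free factor system and let $M=\Stab(\B)\cap\Mc(F,\C)$. The image of $M$ in $\prod_j\out(B_j)$ contains a product of McCool groups $\prod_j\Mc(B_j,\C_j)$ with finite index.
\end{lemma}

\begin{proof}
The group $M$ fixes each class in the smallest free factor system carrying $\B$ and $\C$, and it maps onto the product of the analogous groups for these factors. So we may assume that $F$ is freely indecomposable relative to $\B\cup\C$. The claim is clear if $F$ is cyclic or $\B=\{[F]\}$.

Otherwise, form a malnormal family $\{P_j\}$ from the $B_j$ and the maximal cyclic subgroups containing the classes of $\C$ not carried by $\B$. Apply Theorem~\ref{t:GL}. An element of $O$ lies in $M$ exactly when its restriction to each $P_j$ fixes the classes of $\C$ carried by $P_j$. Thus the finite index subgroup $M\cap O$ of $M$ maps onto a product of McCool groups.
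\end{proof}

\subsection{Fully irreducible automorphisms}

Let $\A$ be proper and non-sporadic. An element of $\Stab(\A)$ is \emph{fully irreducible} if no nonzero power preserves a proper free factor system strictly larger than $\A$. Let $\ell$ denote stable translation length on the relative free factor graph of \cite{GH}. It vanishes on elements fixing a Grushko tree. It satisfies $\ell(\Phi^j)=|j|\ell(\Phi)$, and $\ell(\Phi\Psi)\le\ell(\Phi)+\ell(\Psi)$ when $\Phi$ and $\Psi$ commute.

\begin{theorem}[\cite{GH}, Theorems 1 and 5]\label{t:GH}
Any subgroup of $\Stab(\A)$ either contains a fully irreducible element or virtually preserves a proper free factor system strictly larger than $\A$. An element $\Theta$ is fully irreducible if and only if $\ell(\Theta)>0$.
\end{theorem}

\begin{proposition}\label{p:iwip}
Let $\Theta\in\Stab(\A)$ be fully irreducible.
\begin{enumerate}
\item There is a Grushko tree $S$ such that a finite index subgroup of $C(\Theta)\cap\Stab(\A)$ preserves the orbit $\langle\Theta\rangle S$.
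\item No representative $\theta\in\aut(F)$ of $\Theta$ fixes two elements of $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $\Theta$ is irreducible and of exponential growth relative to $\A$. By the main theorem of \cite{FMS} (see Section~4 there for its equivalent forms), the set of minimally displaced points of $\Theta$ in relative Outer space meets only finitely many $\langle\Theta\rangle$-orbits of simplices. This set is nonempty and is preserved by $C(\Theta)\cap\Stab(\A)$, which gives (1).

By \cite[Proposition~2.4]{GHme}, $\theta$ acts on an arational $(F,\A)$-tree as a homothety of ratio different from $1$. Such a tree has dense orbits and trivial arc stabilisers, and each point stabiliser is cyclic or conjugate into some $A_i$ \cite[Section~11]{GHlam}. Suppose that $\theta$ normalises distinct $A,A'\in V$. The homothety fixes the point fixed by $A$ and the point fixed by $A'$, so these points coincide. But $\langle A,A'\rangle$ is neither cyclic nor conjugate into any $A_i$.
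\end{proof}

\section{Duality for McCool groups}\label{s:mccool}

\subsection{Splits of a finite set}

We begin with a version of the combinatorial lemma at the centre of \cite{BF} and \cite{BSV}.

Let $D$ be a finite set with $|D|\ge3$, and let a number $t(a,b)\ge0$ be given for each unordered pair in $D$. A \emph{split} is a partition of $D$ into two nonempty sides. Its \emph{weight} is the sum of $t(a,b)$ over the pairs that it separates. It is \emph{trivial} if one side is a singleton. Two splits are \emph{compatible} if a side of one lies in a side of the other.

Suppose that we are also given finitely many \emph{chords}, each with two distinct ends in $D$ and a real weight. A split is \emph{heavy} if it separates the ends of a chord whose weight is at most its own. Let $\Delta(D)$ be the complex whose simplices are the sets of pairwise compatible, nontrivial, heavy splits. Its dimension is at most $|D|-4$. We regard the empty complex as a sphere of dimension $-1$.

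\begin{lemma}\label{l:splits}
If every trivial split is heavy, then the reduced homology and cohomology of $\Delta(D)$ are concentrated in degree $|D|-4$.
\end{lemma}

\begin{proof}
It suffices to show that the reduced homology vanishes in other degrees. Choose a chord of least weight $w_0$, with ends $x,y$, and put $D'=D\smallsetminus\{x,y\}$. Call a split \emph{axial} if it separates $x$ from $y$. An axial split is heavy exactly when its weight is at least $w_0$. Every other split has one side contained in $D'$.

Let $\mathcal D$ be a family of subsets of $D'$ that is closed under taking subsets. Let $\Delta_{\mathcal D}(D)$ be the full subcomplex of $\Delta(D)$ on the splits that are axial or have a side in $\mathcal D$. We prove the vanishing for all these complexes, by induction on $|D|$ and then on $|\mathcal D|$. The case $|D|=3$ is trivial.

Suppose first that $\mathcal D$ contains no set with two or more elements. Identify a subset $J\subseteq D'$ with the axial split having side $J\cup\{x\}$, and also with a vertex of the cube $[0,1]^{D'}$. Triangulate the cube by chains of subsets. The vertices other than $\emptyset$ and $D'$ span a sphere $\Sigma$ of dimension $|D|-4$, and $\Delta_{\mathcal D}(D)$ is the full subcomplex of $\Sigma$ on its heavy vertices. The function
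$$f(z)=\sum_{\{a,b\}}t(a,b)\,|z_a-z_b|,\qquad\text{where } z_x=1,\ z_y=0,$$
is convex on the cube and affine on each simplex, and its value at a vertex is the weight of the split. The convex set $\{f<w_0\}$ therefore deformation retracts onto the full subcomplex spanned by the non-heavy vertices. This subcomplex is thus empty or contractible. It lies in $\Sigma$, because trivial splits are heavy. Its complement in $\Sigma$ deformation retracts onto $\Delta_{\mathcal D}(D)$, which by Alexander duality is either $\Sigma$ or acyclic.

Otherwise, let $I$ be a maximal member of $\mathcal D$ with $|I|\ge2$. If the split with side $I$ is not heavy, deleting $I$ from $\mathcal D$ changes nothing. Suppose that it is heavy. Let $D_1$ and $D_2$ be obtained from $D$ by identifying $D\smallsetminus I$ and $I$, respectively, to a point. In each case, add up the numbers $t$ and discard the chords whose ends are identified. Splits of $D_i$ are splits of $D$, with the same weights and the same notion of heaviness. So the trivial splits of both sets are heavy, and the chosen chord still has least weight in $D_2$. By maximality of $I$, its link in $\Delta_{\mathcal D}(D)$ is
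$$\Delta(D_1)*\Delta_{\mathcal D'}(D_2),\qquad\mathcal D'=\{J\in\mathcal D:J\cap I=\emptyset\}.$$
By induction, its reduced homology lies in degree $(|D_1|-4)+(|D_2|-4)+1=|D|-5$. The complex $\Delta_{\mathcal D}(D)$ is obtained from $\Delta_{\mathcal D\smallsetminus\{I\}}(D)$ by coning off this link, and the Mayer--Vietoris sequence completes the induction.
\end{proof}

\subsection{Strata of the spine}

Fix a nonempty proper free factor system $\A$, with $k$ and $r$ as in Section~\ref{s:trees}. For a Grushko tree $S$, let $Y_S=S/F$, and let $d(S)$ be the sum of the valences of the special vertices of $Y_S$. As $Y_S$ has first Betti number $r$,
\begin{equation}\label{e:euler}
\sum_{u\text{ ordinary}}(\operatorname{val}(u)-2)=2r+2k-2-d(S).
\end{equation}
Let $\bar Y_S$ be obtained from $Y_S$ by identifying all special vertices to one \emph{root}. Collapsing a set $X$ of edges gives a Grushko tree $S/X$ exactly when $X$ is a forest in $\bar Y_S$.

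The spine $W$ of relative Outer space is contractible \cite{GLos}. We use its standard cubical structure. There is a cube $(S,X)$ of dimension $|X|$ for each forest $X$ in $\bar Y_S$, and its codimension one faces are $(S,X\smallsetminus e)$ and $(S/e,X\smallsetminus e)$ for $e\in X$. The group $\Mc(F,\A)$ acts with finitely many orbits of cubes.

An edge is \emph{inner} if both its ends are ordinary. Collapsing an edge of a forest preserves $d$ if the edge is inner, and increases $d$ otherwise. So the cubes with $d(S)\ge m$ form a subcomplex $W_m$. A \emph{stratum} is an equivalence class $\Q$ of Grushko trees under the relation generated by collapses of inner edges. We have
$$C_*(W_m,W_{m+1})=\bigoplus_{d(\Q)=m}C_*(\Q),$$
where $C_*(\Q)$ has as basis the cubes $(S,X)$ with $S\in\Q$.

For an ordinary vertex $u$ of $Y_S$, let $D_u$ be the set of half-edges at $u$. The ways of blowing up $u$ into a tree of inner edges correspond to the sets of compatible nontrivial splits of $D_u$. In particular there are finitely many, so the finitely supported cochains on $C_*(\Q)$ form a complex $C_c^*(\Q)$.

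\subsection{Weights on edges}

\begin{lemma}\label{l:weights}
One can assign a positive weight $w(e)$ to every edge $e$ of every $Y_S$ so that:
\begin{enumerate}
\item the weight of an edge is unchanged when other edges are collapsed;
\item distinct edges of $Y_S$ have distinct weights;
\item at each ordinary vertex $u$ there are numbers $t(a,b)\ge0$ on $D_u$ such that a trivial split has the weight of the corresponding edge, and a nontrivial split has the weight of the edge created by blowing it up;
\item for each stratum $\Q$ and each $M$, only finitely many $S\in\Q$ have a spanning tree in $\bar Y_S$ whose complement has total weight at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the pairs $\{x_i,y_i\}$ of distinct elements of $V$, and enumerate the Grushko trees. Let $N_i$ be the largest distance from $x_i$ to $y_i$ in the first $i$ trees. Let $n_i(e)$ be the number of times that the projection to $Y_S$ of $[x_i,y_i]\subset S$ crosses $e$. For $0<s<1$ put $\lambda_i=s^i/N_i$ and
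$$w(e)=\sum_i\lambda_in_i(e).$$
The series converges, and (1) holds.

The sequence $(n_i(e))_i$ determines the translation lengths in the one-edge collapse belonging to $e$, and hence determines that collapse. Distinct edges of $Y_S$ therefore give distinct power series in $s$. So (2) holds for all $s$ outside a countable set, and we fix such an $s$.

For (3), let $t(a,b)$ be the number of times that the projected paths take the turn $\{a,b\}$, the $i$th path being counted with multiplicity $\lambda_i$. No path ends at $u$, so each crossing of a half-edge at $u$ belongs to one turn. A path crosses a blown-up edge once for each of its turns that the split separates.

For (4), note that collapsing inner edges changes neither the set of leaves of a piece $R$ nor its stabiliser $F_R$. For one piece $R$ in each orbit, fix a leaf $x$. Fix also a finite set of leaves that meets every $F_R$-orbit of leaves and contains $gx$ for each $g$ in a basis of $F_R$. The segments from $x$ to these leaves project to immersed paths in $R/F_R$. The bound $M$ limits the number of edges outside the spanning tree on each of these paths. The edges of the spanning tree form a forest of bounded size in $R/F_R$, so the paths have bounded length. There are thus finitely many possibilities for the graphs $R/F_R$ together with these paths. They determine each $R$, with its $F_R$-action and the labelling of its leaves by $V$. Finally, $S$ is recovered by gluing translates of the pieces along leaves with equal labels.
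\end{proof}

\subsection{The cohomology of a stratum}

\begin{proposition}\label{p:stratum}
If $\Q$ is a stratum with $d(\Q)=m$, then the cohomology of $C_c^*(\Q)$ is concentrated in degree $2r+2k-2-m$.
\end{proposition}

\begin{proof}
For a cube $(S,X)$, let $B$ be the spanning tree of $\bar Y_S$ of least weight among those containing $X$. It is unique by Lemma~\ref{l:weights}(2). Define the \emph{height} of the cube to be the total weight of the edges outside $B$. The coboundary of $(S,X)$ has terms of three kinds:
\begin{itemize}
\item[(a)] cubes $(S,X\cup e)$ with $e\in B$, which have the same tree $B$ and the same height;
\item[(b)] cubes $(S',X\cup e)$ with $e$ inner and $S'/e=S$, which have tree $B\cup e$ and the same height;
\item[(c)] cubes $(S,X\cup e)$ with $e\notin B$, which have smaller height.
\end{itemize}
By Lemma~\ref{l:weights}(4), height filters $C_c^*(\Q)$ as the union of an increasing sequence of subcomplexes of finite rank. It suffices to prove the claim for each successive quotient. So we fix the height and ignore the terms (c).

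Each edge $f\notin B$ closes up a unique embedded circuit with $B$. Call $e\in B$ \emph{heavy} if it lies on the circuit of some $f\notin B$ with $w(f)<w(e)$. By the usual exchange argument, a spanning tree $B\supseteq X$ has least weight among those containing $X$ if and only if $X$ contains all its heavy edges. A blow-up as in (b) does not affect which of the old edges are heavy.

The cubes for which $B$ has a non-heavy edge therefore span a subcomplex. Filter it by the number of edges of $Y_S$, so that only the terms (a) remain. For fixed $(S,B)$, the forest $X$ consists of the heavy edges and an arbitrary set of non-heavy edges of $B$. We obtain the augmented cochain complex of a nonempty simplex. Hence this subcomplex is acyclic.

The quotient has as basis the cubes $(S,B)$ in which $B$ is a spanning tree with every edge heavy. Its coboundary blows up one heavy inner edge. Collapsing all inner edges of $B$ gives a basis element $(S_0,B_0)$ that is unchanged by such blow-ups, so the quotient is a direct sum of complexes indexed by these $(S_0,B_0)$. Fix one of them. The tree $B_0$ consists of one edge from each ordinary vertex $u$ to the root.

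Equip $D_u$ with the numbers $t$ from Lemma~\ref{l:weights}(3). For each $f\notin B_0$ whose circuit passes through $u$, introduce a chord of weight $w(f)$ joining the two half-edges used. An edge blown up at $u$ lies on the circuit of $f$ exactly when its split separates the ends of this chord. By Lemma~\ref{l:weights}(2), the new edge is heavy if and only if its split is. Every trivial split is heavy as well: an edge outside $B_0$ lies on its own circuit, and the edge of $B_0$ at $u$ is heavy.

The cubes in our summand all contain $(S_0,B_0)$ as a face, and they correspond to the simplices (including the empty one) of the join of the complexes $\Delta(D_u)$. The summand is thus the augmented cochain complex of this join, with a simplex on $j$ vertices placed in degree $|B_0|+j$. By Lemma~\ref{l:splits} its cohomology is concentrated in degree
$$|B_0|+\sum_u(|D_u|-3)=\sum_u(|D_u|-2).$$
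This equals $2r+2k-2-m$ by \eqref{e:euler}.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{p:FR}
Let $\A$ be a nonempty proper free factor system in which exactly $c$ of the $k$ factors are cyclic. Then $\G=\Mc(F,\A)\cap\IA(F)$ is a duality group of dimension $2r+2k-2-c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:pure}, the stabiliser $\G_S$ of a Grushko tree acts trivially on $Y_S$. So it fixes each cube $(S,X)$ pointwise, and it is the intersection of $\G$ with the group of twists of $S$. The group of twists is $\prod_iA_i^{d_i}/Z(A_i)$, where $d_i$ is the valence of the $i$th special vertex and the centre is embedded diagonally \cite[Sections~2 and~3]{L}. Hence $\G_S$ has finite index in a product of $d(S)-c$ nontrivial finitely generated free groups. It is a duality group of that dimension, and its top cohomology with group ring coefficients is free abelian. Since $W$ is contractible with finitely many orbits of cubes, $\G$ is of type FP.

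We have $H^*(\G;\Z\G)=H^*_\G(W;\Z\G)$, and the filtration by the $W_m$ is finite. It therefore suffices to show that each $H^*_\G(W_m,W_{m+1};\Z\G)$ is concentrated in degree $2r+2k-2-c$. By Shapiro's lemma this is a finite direct sum of groups $\operatorname{Ext}^*_{\Z N}(C_*(\Q),\Z\G)$, one for each orbit of strata $\Q$ with $d(\Q)=m$, where $N$ is the stabiliser of $\Q$ in $\G$.

Collapsing an inner edge does not change the group of twists. So $\Lambda=\G_S$ is the same for all $S\in\Q$. It is normal in $N$, and $C_*(\Q)$ is a complex of finitely generated free $\Z[N/\Lambda]$-modules. There is a spectral sequence
$$H^p\big(\Hom_{N/\Lambda}(C_*(\Q),H^q(\Lambda;\Z\G))\big)\Longrightarrow\operatorname{Ext}^{p+q}_{\Z N}(C_*(\Q),\Z\G).$$
As $\Lambda$ is of type FP, the group $H^q(\Lambda;\Z\G)$ is the direct sum of the groups $H^q(\Lambda;\Z[\Lambda\gamma])$ over the cosets $\Lambda\gamma$. It vanishes unless $q=m-c$. In that degree the summands are free abelian and are permuted freely by $N/\Lambda$, so the sum is a free $\Z[N/\Lambda]$-module. Moreover
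$$\Hom_{N/\Lambda}(C_*(\Q),\Z[N/\Lambda])\cong C_c^*(\Q)$$
by \cite[VIII.7.4]{Br}. Proposition~\ref{p:stratum} now shows that the abutment is concentrated in degree $(2r+2k-2-m)+(m-c)$.
\end{proof}

\begin{theorem}\label{t:mccool}
Every McCool group of a finitely generated free group is a virtual duality group.
\end{theorem}

\begin{proof}
Consider $\Mc(F,\C)$. We may assume that $F$ is non-abelian, since otherwise the group is finite. Let $\A$ be the smallest free factor system carrying $\C$. If $\A$ is empty, the result is that of \cite{BF}. If $\A=\{[F]\}$, then by Theorem~\ref{t:GL} the group is virtually an extension of a product of mapping class groups by a finitely generated abelian group, so is a virtual duality group. In the remaining case, restriction gives an exact sequence
$$1\to\Mc(F,\A)\to\Mc(F,\C)\to\prod_i\Mc(A_i,\C_i)\to1,$$
where $\C_i$ consists of the classes carried by $A_i$. Proposition~\ref{p:FR} applies to the kernel, and the previous cases apply to each factor of the quotient.
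\end{proof}

\section{Centralisers of pure subgroups of $\out(F_n)$}\label{s:cent}

\subsection{Relative centralisers}

A \emph{McCool series} for a group is a finite subnormal series in which each factor is a finitely generated free group or a torsion-free finite index subgroup of a McCool group. Having such a series is preserved by extensions and by passing to finite index subgroups. For the induction we need a larger class of groups than centralisers.

\begin{definition}
Let $F$ be non-abelian, let $H\le\out(F)$, and let $E$ be the preimage of $H$ in $\aut(F)$. Given any family $\K$ of subgroups of $E$, let $C(H,\K)$ be the group of all $\Psi\in C(H)$ such that each $K\in\K$ is centralised by some representative of $\Psi$.
\end{definition}

We shall prove the following statement by induction on the rank of $F$.
\begin{itemize}
\item[$(*)$] If $H$ is pure, then $C(H,\K)$ virtually has a McCool series.
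\end{itemize}
Until the end of Section~\ref{s:assemble}, $H$ is pure, $C=C(H,\K)$, and $(*)$ is assumed for all non-abelian free groups of smaller rank. In rank two this assumption is empty.

Conjugation by $E$ permutes the representatives of any $\Psi\in C(H)$, so we may assume that $\K$ is closed under conjugation in $E$. We may also assume that its members are finitely generated. Indeed, the representatives of $\Psi$ centralising a group $K$ form a coset of $\Fix(K)$, if there are any. By the chain condition in Section~\ref{s:mc}, one exists for $K$ as soon as one exists for each finitely generated subgroup of $K$.

\subsection{Trees of cylinders}\label{s:cyl}

Let $\A$ be a nonempty proper free factor system. Suppose that $P\le\out(F)$ fixes a Grushko tree $S$ and acts trivially on $S/F$. The preimage of $P$ in $\aut(F)$ acts on $S$, and each edge stabiliser is a \emph{lift} of $P$, that is, a subgroup mapping isomorphically onto $P$.

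The edges with a given stabiliser $L$ make up the subtree fixed by $L$, which is called a \emph{cylinder}. The half-edges at an ordinary vertex lie in distinct $F$-orbits, so an element of the preimage that fixes the vertex fixes all of them. Thus each cylinder is a union of pieces, and contains at least two special vertices. Two cylinders meet in at most one point, which is special. Conversely, a lift that fixes two special vertices fixes an edge, and so comes from a cylinder.

The \emph{tree of cylinders} $T$ of $P$ is the bipartite tree whose vertices are the elements of $V$ and the lifts of $P$ fixing at least two elements of $V$, with $x\in V$ joined to $L$ when $L$ fixes $x$. The graph $T/F$ is finite. We say that an automorphism \emph{preserves} $T$ if it permutes $V$ and this permutation extends to $T$. The extension is then unique. The definition of $T$ does not mention $S$, so the normaliser of $P$ in $\Stab(\A)$ preserves $T$.

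We write $F_v$ and $F_e$ for stabilisers in $T$. Since $L\cap F=1$, we have:
\begin{itemize}
\item[$(\dagger)$] if $\psi\in\aut(F)$ fixes the vertex $L$ and its outer class centralises $P$, then $\psi$ centralises $L$.
\end{itemize}
In particular $F_L=\Fix(L)$. Vertex and edge groups are therefore finitely generated and closed under taking roots. A nontrivial finitely generated subgroup of $F$ has finite index in its normaliser, so a nontrivial edge group is its own normaliser.

\subsection{Gluing and twisting}

Suppose that $H\le\Stab(\A)$ normalises $P$, so that $E$ acts on $T$. Let $C_T$ be the group of elements of $C$ that preserve $T$ and act trivially on $T/F$. Restriction gives a homomorphism
$$\rho\colon C_T\to\prod_{v\in T/F}\out(F_v).$$
Call an automorphism $\alpha$ of a subgroup of $E$ \emph{vertical} if $\alpha(\phi)\in F\phi$ for all $\phi$.

\begin{lemma}\label{l:glue}
Let $\alpha_v$ and $\alpha_e$ be vertical automorphisms of the vertex and edge groups of the graph of groups $T/E$. Suppose that, for each edge $e$ at $v$, the restriction of $\alpha_v$ to $E_e$ is $\alpha_e$ followed by conjugation by an element $\delta(v,e)\in F_v$. These data define an element $\Psi\in C(H)$ that preserves $T$ and acts trivially on $T/F$. For each $v$, some representative of $\Psi$ fixes $v$ and acts on $E_v$ by conjugation as $\alpha_v$.
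\end{lemma}

\begin{proof}
The data form an automorphism of the graph of groups (see \cite[Section~2]{RW}). It induces an automorphism $\alpha$ of $E$ and an $\alpha$-equivariant automorphism of $T$. As the $\alpha_v$ are vertical and the $\delta(v,e)$ lie in $F$, the automorphism $\alpha$ is vertical and every $F$-orbit in $T$ is preserved. Let $\psi=\alpha|_F$. Since $E$ acts faithfully on $F$, we have $\alpha(\phi)=\psi\phi\psi^{-1}$ for all $\phi\in E$. Take $\Psi$ to be the class of $\psi$.
\end{proof}

At a special vertex $x$ with $F_x$ non-abelian, vertical automorphisms arise as follows. Let $H_x$ be the image of $H$ in $\out(F_x)$. Then $E_x$ is isomorphic to the group of pairs $(\Phi,\beta)\in H\times\aut(F_x)$ that have the same image in $\out(F_x)$. If the class of $\theta\in\aut(F_x)$ centralises $H_x$, then
$$\hat\theta(\Phi,\beta)=(\Phi,\theta\beta\theta^{-1})$$
defines a vertical automorphism of $E_x$. It is trivial on a subgroup $J\le E_x$ exactly when $\theta$ centralises the restriction of $J$ to $F_x$. Changing $\theta$ within its outer class changes $\hat\theta$ by conjugation by an element of $F_x$.

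\begin{lemma}\label{l:kernel}
If every member of $\K$ fixes a vertex of $T$, then $\ker\rho\cap\IA(F)$ has a McCool series.
\end{lemma}

\begin{proof}
Let $\Psi\in\ker\rho$. For each vertex $v$ choose a representative $\psi_v$ that fixes $v$ and centralises $F_v$. For an edge $e$ at $v$, there is $a(v,e)\in F_v$ such that $a(v,e)\psi_v$ fixes $e$. If $F_e\ne1$, then $a(v,e)$ normalises $F_e$, so lies in $F_e$, and we take it to be $1$. The two representatives $a(v,e)\psi_v$ obtained from the two ends of $e$ both fix $e$ and centralise $F_e$. They therefore differ by a central element of $F_e$. Hence $\Psi$ is a product of twists in the sense of \cite{L}, by the elements $a(v,e)$ and by central elements of edge groups, taken over the finitely many edges of $T/F$.

Call $(v,e)$ \emph{free} if $F_v$ is non-abelian and $F_e=1$. In this case $\psi_v$ and $a(v,e)$ are unique, and $\Psi\mapsto a(v,e)$ is a homomorphism. For $\phi\in E$, uniqueness gives $\phi\psi_v\phi^{-1}=\psi_{\phi v}$, and so $a(\phi v,\phi e)=\phi(a(v,e))$. We obtain a homomorphism
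$$\tau\colon\ker\rho\to\prod_{(v,e)}\big(F_v\cap\Fix(E_e)\big),$$
where the product is over representatives of the $E$-orbits of free pairs. Each factor is a finitely generated free group.

The map $\tau$ is onto. To see this, apply Lemma~\ref{l:glue} with every $\alpha_v$ and $\alpha_e$ trivial, with $\delta(v,e)\in F_v\cap\Fix(E_e)$ arbitrary at one free pair, and with all other $\delta$ trivial. The resulting element satisfies the conditions from $\K$, because each member of $\K$ lies in some $E_v$. Its image under $\tau$ is $\delta(v,e)^{\pm1}$ in the chosen coordinate and trivial in the others.

An element of $\ker\tau$ is a product of twists by elements of cyclic vertex groups and cyclic edge groups. These twists generate a finitely generated abelian group. So $\ker\rho\cap\IA(F)$ is an extension of a finite index subgroup of a product of free groups by a free abelian group of finite rank.
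\end{proof}

In the next two subsections, $\A$ is a proper free factor system with $H\le\Stab(\A)$. Products indexed by $x$ run over orbit representatives of the special vertices with non-abelian stabiliser.

\subsection{A tree fixed by most of the centraliser}

\begin{proposition}\label{p:caseA}
Suppose that $C^1\le C\cap\IA(F)\cap\Stab(\A)$ has finite index in $C$, and that some $P\lhd C^1$ with finitely generated abelian quotient fixes a Grushko tree $S$. Then $C$ virtually has a McCool series.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:pure}, $P$ acts trivially on $S/F$. If $\A=\emptyset$, then $P=1$ and we are done. So assume that $\A\ne\emptyset$.

Replacing $P$ by a smaller subgroup satisfying the hypothesis can only merge cylinders. This cannot go on indefinitely. Along a descending sequence of subgroups, the number of $F$-orbits of cylinders is eventually constant. By the chain condition on fixed subgroups, so are the $F$-stabilisers of the cylinders through a finite set of orbit representatives of edges. After that point two cylinders can merge only if one is the translate of the other by some $g\in F$. Then $g$ stabilises the merged cylinder, hence the original one, and the two were equal. We may therefore assume that no smaller choice of $P$ changes the cylinders. Let $T$ be the tree of cylinders of $P$. Both $H$ and $C^1$ preserve it.

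We claim that every $K\in\K$ fixes a vertex of $T$. If not, then $K$ contains a hyperbolic element $\kappa$, as it is finitely generated. The representatives of elements of $C^1$ that commute with $\kappa$ form a group $J$ mapping onto $C^1$. This group translates along the axis of $\kappa$, giving a homomorphism $\chi\colon J\to\Z$. Let $P'$ be the intersection of $P$ with the kernel of the induced map $C^1\to\Z/\chi(J\cap F)$. Then $C^1/P'$ is finitely generated and abelian. Every element of $P'$ has a unique representative fixing the axis pointwise, so all special vertices of the axis lie in one cylinder of $P'$. This is a cylinder of $P$, so these vertices have a common neighbour in $T$. This is absurd, and the claim follows.

Let $\K_x$ consist of the restrictions to $F_x$ of the groups $E_e$ for edges $e$ at $x$, and of those $K\in\K$ whose fixed set in $T$ is $\{x\}$. Put
$$\Pi=\prod_xC(H_x,\K_x),$$
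viewed as a subgroup of $\prod_v\out(F_v)$ with trivial remaining coordinates, and let $G=\rho^{-1}(\Pi)$.

We have $P\le G$. Indeed, by $(\dagger)$ each lift $L$ in $T$ centralises $E_L$, and hence centralises $F_L$ and the groups $E_e$ for $e$ at $L$. If $K$ has fixed set $\{x\}$, then a representative centralising $K$ fixes $x$. Finally, elements of $\IA(F)$ act trivially on the cyclic $A_i$.

We also have $\rho(G)=\Pi$. Given an element of $\Pi$ with representatives $\theta_x$, take $\alpha_x=\hat\theta_x$ and let all other vertex and edge automorphisms be trivial. Lemma~\ref{l:glue} applies because $\K_x$ contains the restrictions of the edge groups. Each $K\in\K$ either fixes a vertex at which the chosen automorphism is trivial, or is conjugate to a group whose restriction lies in some $\K_x$. So the resulting element lies in $C_T$.

By Lemma~\ref{l:pure} and induction, $\Pi$ virtually has a McCool series. By Lemma~\ref{l:kernel}, so does $G$. The group $G\cap C^1$ is then finitely generated, so it has a characteristic finite index subgroup $G_0$ with a McCool series. Since $G\cap C^1$ contains $P$, it is normal in $C^1$ with finitely generated abelian quotient. Thus $C^1/G_0$ is finitely generated and finite-by-abelian, hence virtually free abelian. The result follows.
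\end{proof}

\subsection{A tree fixed by the subgroup}

\begin{proposition}\label{p:caseB}
Suppose that $\A$ is non-sporadic, that $C\cap\IA(F)$ lies in $\Stab(\A)$ and contains a fully irreducible element, and that $H$ fixes a Grushko tree $S$. Then $C$ virtually has a McCool series.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:pure}, $H$ acts trivially on $S/F$. If $\A=\emptyset$, then $H=1$ and $C$ is a McCool group. Otherwise, let $T$ be the tree of cylinders of $H$. Then $C_T$ has finite index in $C$, and $T/E=T/F$. For an edge $e$ at a vertex $L$ we have
$$E_L=F_L\times L,\qquad E_e=F_e\times L.$$
The action of $F_L$ on its cylinder has trivial edge stabilisers. It shows that the nontrivial groups $F_e$, one for each orbit of edges at $L$, form a free factor system $\B_L$ of $F_L$.

We first show that every $K\in\K$ fixes a vertex of $T$. Suppose that $\kappa\in K$ is hyperbolic. Let $\psi$ centralise $K$ and represent a fully irreducible element of $C\cap\IA(F)$. Then $\psi$ translates along the axis of $\kappa$, so some $\psi^a\kappa^b$ with $a\ne0$ fixes the axis pointwise. As $\ell$ vanishes on $H$, it is positive on the class of $\psi^a\kappa^b$. This class is therefore fully irreducible, contradicting Proposition~\ref{p:iwip}(2).

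The members of $\K$ are now of three types.
\begin{enumerate}
\item If $K$ fixes two special vertices, then it fixes an edge of $S$, so lies in some $L$. By $(\dagger)$, the condition from $K$ holds for every element of $C(H)$ that preserves $T$ and acts trivially on $T/F$.
\item If $K$ fixes exactly one special vertex, then a representative centralising $K$ fixes that vertex too.
\item If $K$ fixes no special vertex, then its fixed set in $T$ is a single vertex $L$. A representative centralising $K$ fixes $L$, and so centralises $L$. The condition from $K$ says exactly that the restriction to $F_L$ acts as a conjugation on the projection of $K$ to $F_L$.
\end{enumerate}
Let $\mathcal H_L$ be the family of projections arising in (3), and put
$$M_L=\Stab(\B_L)\cap\Mc(F_L,\mathcal H_L)\le\out(F_L).$$
Elements of $C_T$ restrict to elements of $M_L$. By Lemma~\ref{l:image}, the image of $M_L$ in $\prod_e\out(F_e)$ contains a product $\prod_e\Mc(F_e,\C_e)$ with finite index. Let $C^*$ consist of the elements of $C_T$ that act trivially on the cyclic $A_i$ and induce an element of $\Mc(F_e,\C_e)$ on each $F_e$. It has finite index in $C$.

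Let $\K_x$ consist of the restrictions to $F_x$ of the following groups: each $K$ of type (2) fixing $x$; the lift $L$, for each edge $e=(x,L)$; and $\langle L,g\rangle$, for each such edge and each $g\in F_e$ representing a class in $\C_e$. By (2) and $(\dagger)$, restriction maps $C^*$ into
$$\Pi=\prod_xC(H_x,\K_x).$$

Conversely, take an element of $\Pi$ with representatives $\theta_x$. For an edge $e=(x,L)$, the automorphisms in the outer class of $\theta_x$ that centralise the restriction of $L$ form a coset of $F_x\cap\Fix(L)=F_e$. They preserve $F_e$, and so define a class $[\theta_e]\in\out(F_e)$. It lies in $\Mc(F_e,\C_e)$ by the definition of $\K_x$. At special vertices with cyclic stabiliser, and on their edges, use identity automorphisms. For each $L$ there is a class $[\mu_L]\in M_L$ inducing all the $[\theta_e]$. For any such choice, Lemma~\ref{l:glue} applies to
$$\alpha_x=\hat\theta_x,\qquad\alpha_e=\theta_e\times\mathrm{id}_L,\qquad\alpha_L=\mu_L\times\mathrm{id}_L.$$
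The resulting element satisfies the conditions of all three types, and lies in $C^*$. We have therefore established an exact sequence
$$1\to\prod_L\Mc(F_L,\mathcal H_L\cup\B_L)\to\rho(C^*)\to\Pi\to1,$$
where $L$ runs over orbit representatives.

By induction, $\Pi$ has a finite index subgroup $\Pi_0$ with a McCool series. Consider the elements of $C^*\cap\IA(F)$ that map into $\Pi_0$ and into every $\IA(F_L)$. They form a finite index subgroup of $C$, which has a McCool series by this sequence and Lemma~\ref{l:kernel}.
\end{proof}

\subsection{A subnormal series for the centraliser}\label{s:assemble}

\begin{proposition}\label{p:series}
If $H$ is pure, then $C(H,\K)$ virtually has a McCool series.
\end{proposition}

\begin{proof}
Put $C^0=C\cap\IA(F)$. Choose a maximal proper free factor system $\A$ with $C^0H\le\Stab(\A)$. If $\A$ is sporadic, then $C^0$ fixes the Grushko tree with one orbit of edges, and Proposition~\ref{p:caseA} applies with $P=C^1=C^0$.

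Suppose that $\A$ is non-sporadic. Both $C^0$ and $H$ are pure, so every conjugacy class of free factors with finite orbit under $C^0H$ is fixed. By maximality and Theorem~\ref{t:GH}, the group $C^0H$ contains a fully irreducible element. As $\ell$ is subadditive on commuting elements, so does $H$ or $C^0$.

Suppose that $\Theta\in H$ is fully irreducible. By Proposition~\ref{p:iwip}(1), a finite index subgroup $C^1$ of $C^0$ preserves an orbit $\langle\Theta\rangle S$. It commutes with $\Theta$, so acts on this orbit through a cyclic group. Proposition~\ref{p:caseA} applies with $P$ the kernel of this action.

Otherwise $\ell$ vanishes on $H$, and some $\Theta\in C^0$ is fully irreducible. Now a finite index subgroup of $H$ preserves an orbit $\langle\Theta\rangle S$. If $\Phi\in H$ and $\Phi S=\Theta^jS$, then $\ell(\Theta^{-j}\Phi)=\ell(\Phi)=0$, which forces $j=0$. So $H$ fixes $S$ by Lemma~\ref{l:pure}, and Proposition~\ref{p:caseB} applies.
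\end{proof}

By Theorem~\ref{t:mccool} and Section~\ref{s:mc}, every factor of a McCool series is a duality group with a finite classifying space. Both properties pass to extensions. Taking $\K=\emptyset$ gives our main theorem.

\begin{theorem}\label{t:main}
Let $H$ be a pure subgroup of $\out(F_n)$. Then $C(H)$ has a finite index subgroup $C_0$ with a series
$$1=C_l\lhd\cdots\lhd C_1\lhd C_0$$
in which each factor is a finitely generated free group or a torsion-free finite index subgroup of a McCool group. The group $C_0$ is a duality group and has a finite classifying space. \qed
\end{theorem}

\subsection{Automorphisms and Dehn twists}

\begin{corollary}\label{c:IA}
Every centraliser in $\IA(F_n)$ is a duality group. The centraliser in $\aut(F_n)$ of a subgroup with pure image in $\out(F_n)$ is a virtual duality group of type VF.
\end{corollary}

\begin{proof}
A centraliser in $\IA(F_n)$ is torsion-free and is a virtual duality group by Theorem~\ref{t:main}. If $K\le\aut(F_n)$ has image $H$, then its centraliser maps onto $C(H,\{K\})$ with kernel the finitely generated free group $\Fix(K)$. Now apply Proposition~\ref{p:series}.
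\end{proof}

For a Dehn twist the dimension can be read from \eqref{e:RW}.

\begin{corollary}
The centraliser of an efficient Dehn twist on a graph of groups with $m$ edges is a virtual duality group of dimension $m+\sum_w\operatorname{vcd}\Mc(G_w,\C_w)$. For a Nielsen automorphism in $\out(F_n)$ the dimension is $2n-3$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{e:RW} and Theorem~\ref{t:mccool}. A Nielsen automorphism has one edge and one vertex group, of rank $n$, in which the two conjugacy classes are those of two elements of a basis \cite[Section~6.1]{RW}. Proposition~\ref{p:FR} with $k=c=2$ and $r=n-2$ shows that the McCool group has dimension $2n-4$.
\end{proof}

\section{Centraliser of an involution}

Let $n\ge3$ and $k=n-1$. Consider
$$G=\langle a_1\rangle*\cdots*\langle a_k\rangle*\langle t\rangle,$$
where each $a_i$ has order two and $t$ has infinite order. The map $G\to\Z/2\Z$ sending each $a_i$ to $1$ and $t$ to $0$ has kernel $F_n$, with basis $a_1a_2,\ldots,a_1a_k,t,a_1ta_1$. Conjugation by $a_1$ is the automorphism $\sigma$ of $F_n$ that inverts the first $n-2$ basis elements and exchanges the last two.

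\begin{proposition}\label{p:nonduality}
Let $\G$ be a torsion-free finite index subgroup of $\out(G)$. Then $\G$ has cohomological dimension at least $k$, and $H^{k-1}(\G;\Z\G)\ne0$.
\end{proposition}

\begin{proof}
Put $g=a_1a_2$. The automorphisms $t\mapsto tg$, $t\mapsto gt$, and $a_i\mapsto ga_ig^{-1}$ for $i\ge3$ generate a copy of $\Z^k$. They fix $a_1$ and $a_2$, so this copy embeds in $\out(G)$. This proves the first claim.

Let $\mathcal O$ be the Outer space of the free product $G$, which is contractible \cite{GLos}. Let $X$ be the simplicial complex whose $j$-simplices are the free splittings of $G$ with quotient a circle with $j+1$ edges. By Grushko's theorem, $X$ has dimension $k-1$. The quotient graph of a tree in $\mathcal O$ contains exactly one circle, and collapsing the edges off this circle defines a continuous equivariant map $\pi\colon\mathcal O\to X$.

Let $U=\mathbb R^k/\mathbb R(1,\ldots,1)$. For $u\in U$, take a line on which $t$ translates by $1$, and attach at $u_i$ a unit segment whose far end is fixed by $a_i$. This describes a tree in $\mathcal O$, and gives a continuous map $\iota\colon U\to\mathcal O$. The automorphisms fixing $t$ and conjugating each $a_i$ by a power of $t$ form a subgroup $\Z^{k-1}$ of $\out(G)$. It acts on $U$ as a lattice of translations, and $\iota$ is equivariant. Let $\Lambda$ be its intersection with $\G$.

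The hyperplanes $u_i-u_j\in\Z$ triangulate $U$, and $\pi\iota$ maps each top-dimensional simplex isomorphically onto a simplex of $X$. Distinct top-dimensional simplices have distinct images, since the image records the order of the fixed points of the elements $t^ja_it^{-j}$ along the axis of $t$. Let $\Delta$ be one of these images, with a chosen orientation. All its vertex groups are finite, so its stabiliser in $\out(G)$ is finite and its stabiliser in $\G$ is trivial.

Define an equivariant cochain $z\colon C_{k-1}(X)\to\Z\G$ by $z(\gamma\Delta)=\gamma$, with value zero on the other orbits. It is a cocycle because $\dim X=k-1$. Pulling back by $\pi$ gives a class in
$$H^{k-1}_\G(\mathcal O;\Z\G)=H^{k-1}(\G;\Z\G).$$
Restrict this class to $\Lambda$, pull it back by $\iota$, and apply the $\Lambda$-invariant map $\Z\G\to\Z$ that sums the coefficients of the elements of $\Lambda$. The result is represented by a cochain on the torus $U/\Lambda$ with value $\pm1$ on one top-dimensional cell and $0$ on the others. It is nonzero, so the original class is nonzero.
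\end{proof}

\begin{theorem}\label{t:inv}
For every $n\ge3$ there is an involution in $\out(F_n)$ whose centraliser is not a virtual duality group.
\end{theorem}

\begin{proof}
Let $\hat\sigma$ be the class of $\sigma$. Conjugation identifies $G$ with the preimage of $\langle\hat\sigma\rangle$ in $\aut(F_n)$. The preimage of $C(\hat\sigma)$ is the normaliser of $G$, which is the group of automorphisms of $G$ preserving $F_n$. So $C(\hat\sigma)/\langle\hat\sigma\rangle$ has finite index in $\out(G)$. Every torsion-free finite index subgroup of $C(\hat\sigma)$ therefore embeds with finite index in $\out(G)$. By Proposition~\ref{p:nonduality} it is not a duality group.
\end{proof}

\begin{remark}
For $n\ge6$ there are also examples of infinite order. Take $\sigma\in\aut(F_3)$ as above, let $\theta\in\aut(F_{n-3})$ be atoroidal and fully irreducible, and let $\Phi$ be the class of $\sigma*\theta$. The periodic conjugacy classes of $\Phi$ are those carried by $F_3$, and its unique attracting lamination has support $F_{n-3}$. So $C(\Phi)$ fixes the conjugacy classes of both factors. It is therefore the product of the centralisers of $\sigma$ in $\aut(F_3)$ and of $\theta$ in $\aut(F_{n-3})$.

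Both automorphisms have trivial fixed subgroup, so these centralisers embed in the outer automorphism groups. The second is virtually $\Z$ by \cite{BFH}. The first has finite index in $C(\hat\sigma)$, because $G$ has finitely many $F_3$-conjugacy classes of involutions. Hence $C(\Phi)$ is virtually $\G\times\Z$, with $\G$ as in Proposition~\ref{p:nonduality} for $k=2$. This product has cohomological dimension at least $3$. By the K\"unneth formula its second cohomology with group ring coefficients is nonzero, so it is not a duality group.
\end{remark}

\end{document}
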